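\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\N}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\bdim}{\overline{\dim}_B}
\newcommand{\co}{\mathbf m}

\title[Volume and dimension of multi-singular hyperbolic sets]
{On the volume and dimension of multi-singular hyperbolic sets:
the sharp regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a vector field on a closed connected $d$-manifold whose
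derivative has a modulus of continuity $\omega$ with
\[
\liminf_{r\to0}\frac1{\log\log(1/r)}\int_r^1\frac{\omega(t)}t\,dt=0 .
\]
We prove that the non-wandering part of any multi-singular hyperbolic set
of $X$ has upper box dimension less than $d$, unless $X$ is a transitive
Anosov vector field. The set need not be transitive, isolated or
attracting. The condition on $\omega$ is weaker than Dini's and is optimal:
for every modulus which fails it we construct a geometric Lorenz attractor
of that regularity with positive volume.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The size of a hyperbolic set depends on the smoothness of the system. A
proper basic set of a $C^2$ flow has zero volume \cite{BR}, whereas a $C^1$
horseshoe may have positive volume \cite{Bo}. For flows whose equilibria
are accumulated by regular orbits, such as the geometric Lorenz flows
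\cite{GW,Wi}, the question was taken up by Alves, Ara\'ujo, Pacifico and
Pinheiro \cite{AAPP}. Building on \cite{AlP}, they proved that a proper
singular-hyperbolic attractor of a $C^{1+\alpha}$ flow on a $3$-manifold
has zero volume. Zhang and Zang \cite{ZZ} extended this to transitive
sectional-hyperbolic sets in any dimension. Lorenz-like attractors of class
$C^1$ with positive volume are discussed in \cite{AAPP} and by Fakhari and
Soufi \cite{FS}.

More is known for uniformly hyperbolic diffeomorphisms. Shafikov and Wolf
\cite{SW} showed that proper basic sets of class $C^2$ do not have full
dimension, and Boukhecham \cite{Bk} extended Bowen's volume estimates to
Dini continuous derivatives. For Lorenz-like attractors, lower bounds on
the dimension are given in \cite{MPR,RV}.

The proofs of zero volume in \cite{AAPP,ZZ} rest on a uniformly contracted
subbundle. No such bundle need exist for the \emph{multi-singular
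hyperbolic} sets of Bonatti and da Luz \cite{BdL}, which describe an open
and dense set of star flows and may contain singularities of different
indices. In these sets neither the stable nor the unstable manifolds have
uniform size in general.

Here we find exactly the moduli of continuity of the derivative for which
the theorem of \cite{AAPP} holds. For all of these moduli we prove a
stronger statement: zero volume is replaced by a gap in box dimension, and
three-dimensional attractors are replaced by the non-wandering part of an
arbitrary multi-singular hyperbolic set in any dimension.

\subsection{Sectional and multi-singular hyperbolicity}

Let $M$ be a closed connected Riemannian manifold of dimension $d\ge3$,
with volume $m$. A \emph{modulus} is a continuous, concave, non-decreasing
function $\omega\not\equiv0$ on $[0,\infty)$ with $\omega(0)=0$. A map or
vector field $X$ is $C^{1,\omega}$ if
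$\|DX(x)-DX(y)\|\le C\omega(\|x-y\|)$ in local charts. Every $C^1$ vector
field is $C^{1,\omega}$ for some modulus. We write $X_t$ for the flow,
$\Omega(X)$ for the non-wandering set, $\bdim$ for the upper box dimension,
and $\co(A)=\|A^{-1}\|^{-1}$.

Let $\Lambda$ be a compact invariant set, $\Sigma$ its set of
singularities, and $\Lambda^*=\Lambda\setminus\Sigma$. We always assume
that the singularities in $\Sigma$ are hyperbolic.

\begin{definition}
A continuous invariant splitting $T_\Lambda M=E\oplus F$, with
$\dim E\ge1$ and $\dim F\ge2$, is \emph{sectional-hyperbolic} if there are
$C,\eta>0$ such that
\[
\|DX_t|E_x\|,\qquad \frac{\|DX_t|E_x\|}{\co(DX_t|F_x)},\qquad
|\det(DX_t|P)|^{-1}
\]
are at most $Ce^{-\eta t}$ for all $x\in\Lambda$, $t\ge0$ and $2$-planes
$P\subset F_x$. The set $\Lambda$ is \emph{sectional-hyperbolic} if it has
such a splitting for $X$ or for $-X$. When $d=3$ it is also called
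\emph{singular-hyperbolic}.
\end{definition}

At a regular point let $\N_x=X(x)^\perp$. The \emph{linear Poincar\'e flow}
$\psi_t:\N_x\to\N_{X_t(x)}$ is $DX_t$ followed by orthogonal projection.

\begin{definition}\label{d.msh}
The set $\Lambda$ is \emph{multi-singular hyperbolic} if there are
$C,\eta>0$ and a $\psi_t$-invariant splitting $\N=\N^s\oplus\N^u$ over
$\Lambda^*$, of constant dimensions $s,u\ge1$, with the following
properties.
\begin{enumerate}
\item[(M1)] $\|\psi_t|\N^s_x\|\le Ce^{-\eta t}\,\co(\psi_t|\N^u_x)$ for
$x\in\Lambda^*$ and $t\ge0$.
\item[(M2)] There is a compact neighborhood $V$ of $\Sigma$ with
$\bigcap_{t\in\RR}X_t(V)=\Sigma$ such that $\|\psi_t|\N^s_x\|$ and
$\co(\psi_t|\N^u_x)^{-1}$ are at most $Ce^{-\eta t}$ whenever $t\ge0$ and
$x,X_t(x)\in\Lambda\setminus V$.
\item[(M3)] Each $\sigma\in\Sigma$ is positive or negative. It is
\emph{positive} if there is a sectional-hyperbolic splitting
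$T_\sigma M=E\oplus F$ for $X$, with $\dim E=s$, such that the
strong-stable manifold tangent to $E$ meets $\Lambda$ only at $\sigma$. It
is \emph{negative} if the same holds for $-X$ with $\dim E=u$.
\end{enumerate}
\end{definition}

This is the formulation of Crovisier, da Luz, Yang and Zhang \cite{CdLYZ},
with their condition on the eigenvalues slightly weakened so as to include
all sectional-hyperbolic sets. Indeed, for a sectional-hyperbolic splitting
the $E$-component of $X$ is bounded and invariant, hence zero. So $X\in F$.
Since the direction of $X$ along a strong-stable manifold tends to
$E_\sigma$, every singularity is positive. Conditions (M1) and (M2) hold
with $\N^u=F\cap\N$ and $\N^s$ the projection of $E$. Note that
Definition~\ref{d.msh} passes to compact invariant subsets.

\subsection{Statement of the results}

The relevant condition on the modulus is
\begin{equation}\tag{$\star$}\label{star}
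\liminf_{r\to0}\frac1{\log\log(1/r)}\int_r^1\frac{\omega(t)}t\,dt=0 .
\end{equation}
It holds for H\"older and Dini moduli, and whenever
$\omega(t)=o(1/|\log t|)$. It fails for $\omega(t)=1/|\log t|$. In terms of
\[
L(n)=\sum_{j=0}^n\omega(2^{-j})
\]
it reads $\liminf L(n)/\log n=0$. Equivalently, $\sum_ne^{-CL(n)}=\infty$
for every $C$. This is the condition of Berbee \cite{Be} from the theory of
$g$-measures, imposed on all multiples of $\omega$.

\begin{maintheorem}\label{t.main}
Let $X$ be a $C^{1,\omega}$ vector field on $M$, where $\omega$ satisfies
\eqref{star}, and let $\Lambda$ be a multi-singular hyperbolic set. Then
either
\[
\bdim\big(\Lambda\cap\Omega(X)\big)<d,
\]
or $\Lambda=M$ and $X$ is a transitive Anosov vector field.
\end{maintheorem}

In particular, a proper transitive multi-singular hyperbolic set has
Hausdorff dimension less than $d$ and zero volume. Wandering points have to
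be excluded, since a proper hyperbolic set can have interior \cite{Fi}.
Taking finite unions gives the next statement, which covers the singular
Axiom~A vector fields considered in \cite{AAPP}.

\begin{maincorollary}
Let $X$ be as in Theorem~\ref{t.main}. Suppose that $\Omega(X)$ is covered
by finitely many multi-singular hyperbolic sets, periodic orbits and
singularities. Then $\bdim\Omega(X)<d$, unless $X$ is a transitive Anosov
vector field.
\end{maincorollary}

For sectional-hyperbolic sets chain recurrence is enough. This is false for
general multi-singular hyperbolic sets; see Subsection~\ref{s.chain}.

\begin{maintheorem}\label{t.sectional}
Let $X$ be as in Theorem~\ref{t.main}, and let $\Lambda$ be a
sectional-hyperbolic set consisting of chain recurrent points of $X$. Then
either $\bdim\Lambda<d$, or $\Lambda=M$ and $X$ is a transitive Anosov
vector field.
\end{maintheorem}

Condition \eqref{star} cannot be relaxed, even if one asks only for zero
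volume of attractors in dimension three. By an \emph{attractor} we mean a
transitive attracting set.

\begin{maintheorem}\label{t.sharp}
If $\omega$ fails \eqref{star}, then every closed $3$-manifold carries a
$C^{1,\omega}$ vector field with a proper singular-hyperbolic attractor of
positive volume. It is a geometric Lorenz attractor with one singularity.
\end{maintheorem}

Thus all proper $C^{1,\omega}$ singular-hyperbolic attractors have zero
volume \emph{if and only if} $\omega$ satisfies \eqref{star}.

The general plan is the one of \cite{AlP,AAPP}: a large invariant set
contains disks, and disks force the flow to be Anosov. In
Section~\ref{s.charts} we define these disks in charts scaled by the speed
of the flow. In Section~\ref{s.dim} we show that a set without unstable
disks does not have full dimension. This is where \eqref{star} is used. In
Section~\ref{s.anosov} we show that, on a non-wandering orbit which
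approaches disks of both kinds, the sizes of stable and unstable disks
control each other. This replaces uniform contraction and gives
Theorems~\ref{t.main} and~\ref{t.sectional}. Theorem~\ref{t.sharp} is
proved in Section~\ref{s.example}.

\section{Scaled charts and disks inside $\Lambda$}\label{s.charts}

Let $X$ be $C^{1,\omega}$ and let $\Lambda$ be multi-singular hyperbolic.
Fix a partition $\Sigma=\Sigma_+\sqcup\Sigma_-$ into positive and negative
singularities. Reversing time exchanges $s$ with $u$ and $+$ with $-$, so
each statement below has a \emph{symmetric} one. The letters $C,c$ denote
positive constants which may change from line to line.

We use three known devices: Liao's scaling (see \cite{GY}), a variant of
the compactification of Li, Gan and Wen \cite{LGW}, and weights of the kind
introduced in \cite{BdL}.

\subsection{Hyperbolicity with weights}

On $M^*=\{X\ne0\}$ consider the Riemannian norm $\|v\|/\|X(x)\|$ and its
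distance $d^*$. Each $X_t$ is Lipschitz for $d^*$, and so is $\log\|X\|$. A
\emph{scaled neighborhood} is a set $\{d^*(\cdot,\Lambda^*)<\eps\}$. Fix
$C^1$ functions $w_\pm:M\to[0,1]$ which equal $\|X\|^2$ near $\Sigma_\pm$
and vanish only on $\Sigma_\pm$, and put $w=w_+w_-$. Their logarithms are
Lipschitz for $d^*$.

Let $\hat M$ be the compact manifold of non-zero tangent vectors modulo
$v\sim2v$, with the flow induced by $DX_t$. The map $\iota:M^*\to\hat M$,
$\iota(x)=[X(x)]$, commutes with the flows. Since $DX(\sigma)$ is
invertible for $\sigma\in\Sigma$, there is $\delta_0>0$ such that
\begin{equation}\label{e.iota}
c\,d^*(p,q)\le\dist(\iota p,\iota q)\le C\,d^*(p,q)
\quad\text{if } d^*(p,\Lambda^*),\,d^*(p,q)\le\delta_0 .
\end{equation}
Let $\hat\Lambda$ be the closure of $\iota(\Lambda^*)$. It is the union of
$\iota(\Lambda^*)$ and a compact set $\hat\Sigma$ lying over $\Sigma$. On
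the bundle $\N_{[e]}=e^\perp$ over $\hat M$ define $\psi_t$ as before, and
put
\[
\psi_t^*=\frac{\|e\|}{\|DX_te\|}\,\psi_t .
\]
A dominated splitting of given dimensions is unique and extends
continuously to the closure \cite[Appendix B]{BDV}. So $\N^s\oplus\N^u$
extends to a continuous dominated splitting over $\hat\Lambda$.

\begin{lemma}\label{l.sing}
Let $\sigma\in\Sigma_+$, and write $x=(x_E,x_F)$ in the chart
$\exp_\sigma$. Then $\|x_E\|=o(\|x\|)$ as $x\to\sigma$ in $\Lambda^*$. If
$[e]\in\hat\Lambda$ lies over $\sigma$, then $e\in F$,
$\N^u_{[e]}=F\cap e^\perp$, and $\N^s_{[e]}$ is the projection of $E$ to
$e^\perp$.
\end{lemma}

\begin{proof}
Suppose that points $x_k\to\sigma$ of $\Lambda^*$ lie in a cone
$\|x_F\|\le C\|x_E\|$. For a large $t$, near $\sigma$, the map $X_{-t}$
preserves this cone and at least doubles $\|x_E\|$ on it. Iterate $x_k$ by
$X_{-t}$ until $\|x_E\|$ first exceeds a small fixed number. A limit of the
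resulting points lies in $\Lambda\setminus\{\sigma\}$, and its forward
$X_t$-orbit converges to $\sigma$ inside the cone. So it lies on the
strong-stable manifold, contrary to (M3).

As $DX(\sigma)$ is invertible and preserves $F$, it follows that $e\in F$.
The two bundles in the statement are $\psi_t$-invariant. The norm of
$\psi_t$ on the projection of $E$ is at most $C\|DX_t|E\|$, and
$\co(\psi_t|F\cap e^\perp)\ge\co(DX_t|F)$. So they form a dominated
splitting, and uniqueness applies.
\end{proof}

We shall use the following criterion \cite{Sc}: a continuous linear cocycle
over a flow on a compact metric space is uniformly contracting (expanding)
if all Lyapunov exponents of all ergodic measures are negative (positive).

\begin{lemma}\label{l.weights}
There are $C,\eta>0$ such that for all $x\in\Lambda^*$ and $t\ge0$,
\[
\co(\psi^*_t|\N^u_x)\ge C^{-1}e^{\eta t}\frac{w_+(x)}{w_+(X_tx)},\qquad
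\|\psi^*_t|\N^s_x\|\le Ce^{-\eta t}\frac{w_-(x)}{w_-(X_tx)} .
\]
\end{lemma}

\begin{proof}
The ratio $w_+(X_tx)/w_+(x)$ extends continuously to $\hat\Lambda$. For a
unit vector $e$, its value at $[e]$ is $\|DX_te\|^2$ over $\Sigma_+$ and
$1$ over $\Sigma_-$. Let $\mathcal A_t$ be the product of this ratio and
$\psi_t^*|\N^u$. We apply Lemma~\ref{l.sing} and its symmetric version.
Over $\Sigma_+$ we get $\|\mathcal A_tv\|=\|DX_te\wedge DX_tv\|$ with
$e,v\in F$. Over $\Sigma_-$ we get
$\co(\mathcal A_t)\ge c\,\co(DX_t|E)/\|DX_t|F\|$, where now $E$ is the
strong-unstable space. Both quantities grow exponentially.

For an ergodic measure on $\iota(\Lambda^*)$, almost every orbit returns to
$\Lambda\setminus V$ at arbitrarily large times. There $w_+$ and $\|X\|$
are bounded below, so by (M2) the exponents of $\mathcal A_t$ are positive.
The criterion gives the first inequality. The second is symmetric.
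\end{proof}

\subsection{Flow boxes and graphs}

Fix a large $T$, and write $f=X_T$ and $y_j=f^j(y)$. Extend the splitting
continuously to a neighborhood of $\hat\Lambda$, and hence, through
$\iota$, to a scaled neighborhood $U_0$. On $\N_y$ we use the norm
$|v|=\max(\|v^u\|,\|v^s\|)$. Let $A_y:\N^u_y\to\N^u_{y_1}$ and
$B_y:\N^s_y\to\N^s_{y_1}$ be the diagonal blocks of $\psi^*_T$, and put
$a(y)=\co(A_y)$ and $b(y)=\|B_y\|$. By (M1) and Lemma~\ref{l.weights}, if
$T$ is large then on a small scaled neighborhood
\begin{equation}\label{e.ab}
b(y)\le\frac{a(y)}{10},\qquad a(y)\ge10\,\frac{w_+(y)}{w_+(y_1)},\qquad
b(y)\le\frac1{10}\,\frac{w_-(y)}{w_-(y_1)},
\end{equation}
and $a,b$ are bounded away from $0$ and $\infty$. We also ask that the
factor $Ce^{-\eta t}$ in (M1) be less than $1/10$ for $t\ge T$.

For $y\in M^*$ define the flow box
\[
\Phi_y(v,t)=X_t\big(\exp_y(\|X(y)\|\,v)\big),\qquad v\in\N_y,\ t\in\RR .
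\]
In the chart $v\mapsto\exp_y(\|X(y)\|v)$, on a fixed ball of $T_yM$, the
vector field has length one at the origin and $C^{1,\omega}$ norm bounded
independently of $y$. The map $f$ is also uniformly $C^{1,\omega}$ in these
charts. By the inverse function theorem, on a box of fixed size the maps
$\Phi_y$ are uniformly bi-Lipschitz for $d^*$, their images contain
$d^*$-balls of fixed radius around $y$, and near the origin
\[
\Phi_{y_1}^{-1}\circ f\circ\Phi_y(v,t)=\big(P_y(v),\,t+\tau_y(v)\big).
\]
The maps $P_y,\tau_y$ are uniformly $C^{1,\omega}$ on a ball of fixed
radius, vanish at $0$, and $DP_y(0)=\psi_T^*$. Thus, uniformly,
\begin{equation}\label{e.lin}
\|DP_y(v)-A_y\oplus B_y\|\to0\quad\text{as }|v|+d^*(y,\Lambda^*)\to0 .
\end{equation}

Put $\eps_0=\frac1{100}\inf\min(b,1/a)$. We fix a small scaled neighborhood
$U$, and then a small $\beta>0$, so that the following conditions and their
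symmetric versions hold.
\begin{itemize}
\item $f^{\pm1}(U)\subset U_0$, and \eqref{e.ab} holds on $U\cup f^{-1}(U)$.
\item The norm in \eqref{e.lin} is at most $\eps_0$ for $y\in U$ and
$|v|\le2\beta$.
\item If $y\in U_0$ and $\Phi_y(v,0)\in\Lambda$ for some $|v|\le\beta$,
then $y\in U$.
\item For $y\in U$ near $\sigma\in\Sigma_-$, the cone
$\{|v^s|\le|v^u|\}\subset\N_y$ makes an angle bounded below with the space
$F$ of $\sigma$.
\end{itemize}
The last condition can be met because $F\cap\N_{[e]}=\N^s_{[e]}$ for
$[e]\in\hat\Lambda$ over $\sigma$, by the symmetric version of
Lemma~\ref{l.sing}.

If $y\in U$, $|v|,|v'|\le2\beta$ and $\xi=v-v'$ satisfies
$|\xi^s|\le|\xi^u|$, then $\tilde\xi=P_y(v)-P_y(v')$ satisfies
\begin{equation}\label{e.cone}
|\tilde\xi^u|\ge(a(y)-\eps_0)|\xi^u|,\qquad
|\tilde\xi^s|\le(b(y)+\eps_0)|\xi^u|\le\tfrac12|\tilde\xi^u| .
\end{equation}

\begin{definition}
A \emph{$u$-graph} at $y$ of radius $R\in(0,\beta]$ is the graph of a
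$1$-Lipschitz map $g:\{z\in\N^u_y:|z|\le R\}\to\N^s_y$ whose \emph{offset}
$|g(0)|$ is at most $R$. It \emph{lies in $\Lambda$} if
$\Phi_y(\cdot,0)$ maps it into $\Lambda$. It is a \emph{$u$-disk} if
$g(0)=0$ and $g$ is $\frac12$-Lipschitz. For $y\in\Lambda^*$, let $R^u(y)$
be the largest radius of a $u$-disk at $y$ lying in $\Lambda$, or $0$ if
there is none. We define $s$-graphs, $s$-disks and $R^s$ symmetrically.
\end{definition}

\begin{lemma}\label{l.graph}
The image under $P_y$ of a $u$-graph at $y\in U$ of radius $R$ and offset
$r$ contains the graph of a $\frac12$-Lipschitz map over the ball of radius
$\min(\beta,a(y)R/2)$, with offset at most $2b(y)r$.
\end{lemma}

\begin{proof}
The $u$-component of $P_y(z+g(z))$ is $A_yz$ plus an $\eps_0$-Lipschitz map
of norm at most $2\eps_0R$. By the contraction principle, its image
contains the ball of radius $(a(y)-2\eps_0)R$. The Lipschitz bound follows
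from \eqref{e.cone}. The $u$- and $s$-components of $P_y(g(0))$ have norms
at most $\eps_0r$ and $(b(y)+\eps_0)r$, which bounds the offset.
\end{proof}

We call the new graph the \emph{transform}. It is a $u$-graph if
$2b(y)r\le\beta$, and it lies in $\Lambda$ if the original one does.
Symmetrically, an $s$-graph at $y_1$ of radius $R$ and offset $r$ has a
transform at $y$, of radius $\min(\beta,R/(2b(y)))$ and offset at most
$2r/a(y)$.

\begin{lemma}\label{l.away}
For each $\rho>0$ there is $\lambda(\rho)>0$ with the following property.
If a $u$-graph at $y$ of radius at least $\rho$ lies in $\Lambda$, then
$w_-(y)\ge\lambda(\rho)$. If an $s$-graph does, then
$w_+(y)\ge\lambda(\rho)$.
\end{lemma}

\begin{proof}
Suppose that there are such $u$-graphs at points $y\to\sigma\in\Sigma_-$.
Take $v,v'$ on the graph with $|v-v'|=\rho$. In the chart $\exp_\sigma$,
the corresponding points of $\Lambda$ have norm $O(\|X(y)\|)$, and their
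difference is $\|X(y)\|(v-v'+o(1))$. By the symmetric version of
Lemma~\ref{l.sing}, the distance from $v-v'$ to $F$ tends to zero. This
contradicts the last condition on $U$. The other case is symmetric.
\end{proof}

Finally we record the effect of a change of base point. As $p,p'$ tend to
$y\in\Lambda^*$, the map $\Phi_p^{-1}\circ\Phi_{p'}$ tends to the identity
in the $C^1$ topology, in continuous local frames of $\N^u$ and $\N^s$.
Since $\Lambda$ is invariant we may ignore the coordinate $t$, and we
obtain:
\begin{enumerate}
\item[(B)] For $p,p'$ close to $y$, a $u$-disk at $p'$ of a given radius
$R$ lying in $\Lambda$, when read in the chart at $p$, contains a
$\frac34$-Lipschitz $u$-graph of radius $R/2$ lying in $\Lambda$. Its
offset tends to $0$ as $p,p'\to y$.
\end{enumerate}

\section{Unstable disks and box dimension for $C^{1,\omega}$ flows}
\label{s.dim}

The aim of this section is the following result.

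\begin{theorem}\label{t.nodisk}
Assume \eqref{star}. Let $\Gamma\subset\Lambda$ be a compact invariant set
such that $R^u=0$ on $\Gamma^*=\Gamma\setminus\Sigma$. Then
$\bdim\Gamma<d$.
\end{theorem}

Fix $x\in\Gamma^*$. Foliate a neighborhood of $x$ by the $u$-dimensional
disks $D$ given in the chart $\Phi_x$ by $|v^u|<\beta$, with $v^s$ and $t$
constant. Choose a compact neighborhood $Q$ of $x$ so small that, for
$y\in Q$, the leaf through $y$ is given near $y$ in the chart $\Phi_y$ by
\[
\{(z+g_0(z),h(z)):\ z\in\N^u_y,\ |z|\le\beta/2\},
\]
where $g_0,h$ are $C^1$, $1$-Lipschitz and vanish at $0$.

On a leaf $D$ put $d_k(y,z)=\max_{0\le j\le k}d^*(y_j,z_j)$, and let
$B_k(y,\rho)\subset D$ be the open balls of this distance. Let $m_k$ be the
pull-back to $D$ of the volume of $f^k(D)$ in the scaled metric. Put
\[
Y_n=\{y\in D\cap Q:\ d^*(y_j,\Gamma^*)\le1/n\text{ for }0\le j\le n\}.
\]
Throughout this section $n$ is large, and constants do not depend on $n$ or
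on the leaf.

\begin{proposition}\label{p.escape}
$m_0(Y_n)\le Ce^{-cn}$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t.nodisk} from
Proposition~\ref{p.escape}]
Let $\Gamma_\eps$ be the $\eps$-neighborhood of $\Gamma$ in $M$. It
suffices to bound $m(\Gamma_\eps)$ by a positive power of $\eps$. Since $f$
is Lipschitz for $d^*$, we have $\Gamma_\eps\cap Q\cap D\subset Y_n$ for
$n=\lfloor c\log(1/\eps)\rfloor$. Let $V_0$ be a small open neighborhood of
$\Sigma$. By Fubini's theorem and a finite covering of
$\Gamma\setminus V_0$, we get
$m(\Gamma_\eps\setminus V_0)\le C\eps^\gamma$ for some $\gamma>0$.

If $y_j\in V_0$ for all $|j|\le k$, then $\dist(y,\Sigma)\le Ce^{-ck}$,
because the singularities are hyperbolic. Any other point of $\Gamma_\eps$
lies in $f^{-j}(\Gamma_{C^k\eps}\setminus V_0)$ for some $|j|\le k$. Hence
$m(\Gamma_\eps)\le Ce^{-ck}+C^k\eps^\gamma$ for $k\ge1$. Take
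$k=\lfloor\alpha\log(1/\eps)\rfloor$ with $\alpha>0$ small.
\end{proof}

To prove the proposition we use coordinates along the orbit of a point
$y\in Y_n$. Decrease $\delta_0$ so that it is small compared with $\beta$.
For $k\le n$ and $z\in B_k(y,\delta_0)$, write $z_j=\Phi_{y_j}(v_j,t_j)$
and $\pi_j(z)=v_j^u$ for $0\le j\le k$. Then
\begin{equation}\label{e.coord}
v_{j+1}=P_{y_j}(v_j),\qquad t_{j+1}=t_j+\tau_{y_j}(v_j).
\end{equation}
By \eqref{e.cone}, two such points $z,z'$ satisfy
\begin{equation}\label{e.expand}
|v_j-v_j'|=|\pi_jz-\pi_jz'|,\qquad
|v_{j+1}-v_{j+1}'|\ge\tfrac12a(y_j)\,|v_j-v_j'| .
\end{equation}
So each $\pi_j$ is a $C^1$ diffeomorphism of $B_k(y,\delta_0)$ onto an open
subset of $\N^u_{y_j}$, and $v_j^s=g_j(v_j^u)$ with $\|Dg_j\|\le1$. Writing
$P^u_y$ for the $u$-component of $P_y$, we have
\begin{equation}\label{e.jac}
D(\pi_{j+1}\circ\pi_j^{-1})=DP^u_{y_j}(v_j)\circ(\mathrm{id}+Dg_j).
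\end{equation}

\subsection{Recurrence to the singularities}

\begin{lemma}\label{l.ld}
For every $\kappa>0$ there is $r>0$ such that, for all large $n$ and all
leaves,
\[
m_0\big\{y\in Y_n:\ \#\{1\le j\le n: w(y_j)<r\}\ge\kappa n\big\}
\le e^{-\kappa n/2}.
\]
\end{lemma}

\begin{proof}
Let $\hat f$ be the time $T$ map on $\hat M$. The formula
\[
\varphi(\iota y)=\log|\det A_y|+u\log\frac{w_+(y_1)}{w_+(y)},\qquad y\in U,
\]
defines a function which extends continuously to the closure of $\iota(U)$,
and then to $\hat M$. By \eqref{e.ab}, $\varphi\ge\log10>2$ on
$\hat\Lambda$. We claim that every $\hat f$-invariant probability $\mu$ on
$\hat\Lambda$ satisfies
\begin{equation}\label{e.ruelle}
h_\mu(\hat f)-\int\varphi\,d\mu\le-2\mu(\hat\Sigma).
\end{equation}

By ergodic decomposition we may assume that $\mu$ is ergodic. If
$\mu(\hat\Sigma)=0$, we regard $\mu$ as an $f$-invariant measure on
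$\Lambda^*$. By recurrence, the flow direction has exponent zero, and
neither the scaling nor the weights change Lyapunov exponents. By
Lemma~\ref{l.weights}, the positive exponents of $Df$ are those of $\N^u$,
and their sum is $\int\varphi\,d\mu$. So \eqref{e.ruelle} is Ruelle's
inequality \cite{Ru} for the $C^1$ diffeomorphism $f$.

Suppose instead that $\mu$ lies over $\sigma\in\Sigma$. By the Jordan form
of $Df(\sigma)$, if $[e]$ is recurrent then $e$ is a sum of complex
eigenvectors whose eigenvalues have the same modulus. On each of the
corresponding real subspaces $Df(\sigma)$ is a multiple of an isometry, for
a suitable norm, and so it acts isometrically on the quotient. Hence
$h_\mu(\hat f)=0$, and \eqref{e.ruelle} follows.

By \eqref{e.lin} and \eqref{e.jac}, there is $\rho\in(0,\delta_0)$ such
that, for large $n$ and $y\in Y_n$, the Jacobian of $\pi_n$ on
$B_n(y,\rho)$ is at least $ce^{-\kappa n}\prod_{j<n}|\det A_{y_j}|$. The
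image of $\pi_n$ is bounded, $w_+\le1$, and $w_+$ is bounded below on $Q$.
Therefore
\begin{equation}\label{e.vol}
m_0(B_n(y,\rho))\le C\exp\big(\kappa n-S_n\varphi(\iota y)\big),
\end{equation}
where $S_n$ denotes Birkhoff sums.

If the lemma fails, there are $n_i\to\infty$ and leaves for which the set
in the statement, with $r=1/i$, has measure greater than
$e^{-\kappa n_i/2}$. Let $E_i$ be a maximal $\rho$-separated subset of it
for $d_{n_i}$. By \eqref{e.vol},
\[
\sum_{y\in E_i}e^{-S_{n_i}\varphi(\iota y)}\ge c\,e^{-3\kappa n_i/2}.
\]
The sets $\iota(E_i)$ are $(n_i+1,\rho')$-separated for a fixed $\rho'>0$.
To see this, consider the first time at which two of the orbits are
$\rho$-apart for $d^*$. If that time is $0$, use the compactness of $Q$.
Otherwise their distance is at most $C\rho$, which we may assume is less
than $\delta_0$, and \eqref{e.iota} applies.

Average the empirical measures of these orbit segments, with weights
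proportional to $e^{-S_{n_i}\varphi}$, and let $\mu$ be a weak$^*$ limit.
Misiurewicz's argument for the variational principle
\cite[proof of Theorem 9.10]{Wa} shows that $\mu$ is invariant and
\[
h_\mu(\hat f)-\int\varphi\,d\mu\ \ge\
\liminf_i\frac1{n_i}\log\sum_{y\in E_i}e^{-S_{n_i}\varphi(\iota y)}
\ \ge\ -\frac{3\kappa}2 .
\]
By construction $\mu$ is supported on $\hat\Lambda$, and it gives mass at
least $\kappa$ to each closed set $\{w\le r\}$, $r>0$. So
$\mu(\hat\Sigma)\ge\kappa$, contrary to \eqref{e.ruelle}.
\end{proof}

\subsection{Hyperbolic times, distortion and holes}

Let $C_0$ bound $|\log_2w(y_1)-\log_2w(y)|$, and put
$\kappa=1/(2C_0+2)$. Fix $r\le\min_Qw$ as in Lemma~\ref{l.ld}. Adapting
\cite{ABV}, we call $k\in[0,n]$ a \emph{hyperbolic time} for $y\in Y_n$ if
\[
w(y_j)\ge r\,2^{j-k}\quad\text{for }0\le j\le k .
\]
The time $0$ is always hyperbolic. At a hyperbolic time $k$, \eqref{e.ab}
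gives
\begin{equation}\label{e.hyp}
\prod_{i=j}^{k-1}\frac{a(y_i)}2\ge5^{k-j}w_+(y_j)\ge r\,2^{k-j}
\qquad(0\le j\le k).
\end{equation}

On a maximal run of $\ell$ consecutive indices with $w(y_j)<r$, we have
$w(y_j)\ge r2^{-C_0\ell}$. Such a run therefore prevents at most
$(C_0+1)\ell$ times from being hyperbolic. Let $Y_n'$ be the set of
$y\in Y_n$ with at least $n/2$ hyperbolic times in $[1,n]$. By
Lemma~\ref{l.ld},
\begin{equation}\label{e.bad}
m_0(Y_n\setminus Y_n')\le e^{-\kappa n/2}.
\end{equation}

\begin{lemma}\label{l.balls}
Let $\delta=\delta_0/3$. There are $K>1$ and $\zeta>0$ such that, whenever
$l$ is a hyperbolic time for $y\in Y_n$, the following hold.
\begin{enumerate}
\item[(a)] For $j\le l$, the $d_j$-diameter of $B_l(y,\delta)$ is at most
$K2^{j-l}$.
\item[(b)] $K^{-1}\le m_l(B_l(y,\delta/2))\le m_l(B_l(y,3\delta))\le K$.
\item[(c)] If $k\le l$ is also a hyperbolic time for $y$, then the ratio of
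any two values of $dm_k/dm_l$ on $B_l(y,3\delta)$ is at most $K_{l-k}$,
where
\[
K_\ell=\exp\big(K(1+L(\ell))\big).
\]
\item[(d)] If $l\ge1$, then $B_l(y,\delta)$ contains an open set $H$,
called its \emph{hole}, such that $m_l(H)\ge K^{-1}$ and
$d^*(z_l,\Gamma^*)\ge\zeta$ for all $z\in H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z,z'\in B_l(y,3\delta)$. By \eqref{e.expand} and \eqref{e.hyp},
$|v_j-v_j'|\le r^{-1}2^{j-l}|\pi_lz-\pi_lz'|$. Summing in \eqref{e.coord}
gives the same bound for $|t_j-t_j'|$, up to a constant. So for some $C_1$,
\begin{equation}\label{e.back}
d_j(z,z')\le C_12^{j-l}|\pi_lz-\pi_lz'|,\qquad
|\pi_lz-\pi_lz'|\le C_1d^*(z_l,z_l').
\end{equation}
This proves (a). It also shows that on $B_l(y,3\delta)$ the measure $m_l$
is uniformly comparable to the pull-back of Lebesgue measure by $\pi_l$.

By Lemma~\ref{l.graph} and \eqref{e.hyp}, the $l$-th transform of the graph
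of $g_0$ has offset $0$ and radius at least $r\beta/2$. Follow a point
$v_l$ of it back to time $0$, put $t_0=h(v_0^u)$, and define $t_j$ by
\eqref{e.coord}. As above, $|v_j|+|t_j|\le C2^{j-l}|v_l|$. Hence, after
increasing $C_1$, the set $\pi_l(B_l(y,\rho))$ contains the open ball of
radius $\rho/C_1$ about $0$ for every $\rho\le3\delta$. This gives (b).

For (c), note that $dm_k/dm_l$ is uniformly comparable to the inverse of
the product of the Jacobians of \eqref{e.jac} for $k\le j<l$. Put
$\Delta_j=\|Dg_j(\pi_jz)-Dg_j(\pi_jz')\|$, so that $\Delta_k\le2$. The
linear map $DP_{y_j}(v)$ acts on graphs of linear maps of norm at most $1$
with Lipschitz constant at most $(b+2\eps_0)/(a-\eps_0)<1/2$. Therefore
\[
\Delta_{j+1}\le\tfrac12\Delta_j+C\omega(|v_j-v_j'|).
\]
By concavity, $\omega(|v_j-v_j'|)\le C\omega(2^{j-l})$. So the logarithms
of the products at $z$ and $z'$ differ by at most
\[
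C\sum_{j=k}^{l-1}\big(\Delta_j+\omega(2^{j-l})\big)\le C(1+L(l-k)).
\]

For (d), we claim that there is a uniform $\zeta>0$ such that some
$z\in B_l(y,\delta)$ with $|\pi_lz|\le\delta/(3C_1)$ satisfies
$d^*(z_l,\Gamma^*)\ge2\zeta$. If not, we obtain a sequence of $u$-disks of
radius $\delta/(3C_1)$, based at points of $\{w\ge r\}$, whose images in
$M$ approach $\Gamma$ uniformly. Here we used the invariance of $\Gamma$ to
discard the coordinate $t_l$. By the Arzel\`a--Ascoli theorem, a
subsequence converges to a $u$-disk lying in $\Gamma$ and based at a point
of $\Gamma^*$. This contradicts the hypothesis of Theorem~\ref{t.nodisk}.
Now let $H$ be the preimage under $\pi_l$ of the open ball of radius
$\min(\zeta,\delta/3)/C_1$ about $\pi_lz$, and use \eqref{e.back}.
\end{proof}

\subsection{Exponential loss of measure}

The next lemma is a dynamical version of the estimate for mean porous sets
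\cite{KR}. We take $n>2/\zeta$. The constants $C,c$ do not depend on the
integer $N$ below.

\begin{lemma}\label{l.block}
Let $k<l$ be hyperbolic times for all points of a set $Z\subset Y_n$.
Suppose that every point of $Z$ has at least $N$ hyperbolic times in
$(k,l]$, and that $Z\subset B_k(y,\delta)$ for some $y\in Z$. Then
\[
m_k\Big(\bigcup_{z\in Z}B_l(z,\delta)\Big)\le C\exp(-cN/K_{l-k}).
\]
\end{lemma}

\begin{proof}
Fix an integer $q$ with $K2^{-q}<\min(\delta,\zeta)/2$, and put
$N'=\lceil N/(2q)\rceil$. For each $z\in Z$ choose hyperbolic times
$j_1(z)<\dots<j_{N'}(z)$ in $(k,l]$, at least $2q$ apart. The open sets
\[
W_i=\bigcup_{z\in Z}B_{j_i(z)}(z,\delta)
\]
decrease with $i$ and contain the union in the statement. Also
$W_1\subset B_k(y,2\delta)$, so $m_k(W_1)\le K$. It suffices to show that
$m_k(W_{i+1})\le(1-c/K_{l-k})\,m_k(W_i)$.

From the family of balls defining $W_i$, discard each ball that is
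contained in a ball of the family with strictly smaller time. The union
does not change. We claim that the hole of a remaining ball
$B=B_j(z,\delta)$ does not meet $W_{i+1}$.

Let $B''=B_{j''}(z',\delta)$ meet $B$, where $j''=j_{i+1}(z')$, and put
$j'=j_i(z')\le j''-2q$. Suppose that $j''<j+q$. Then $j'<j-q$, and by
Lemma~\ref{l.balls}(a) both $B$ and $B''$ have $d_{j'}$-diameter less than
$\delta/2$. So $B\subset B_{j'}(z',\delta)$, and $B$ would have been
discarded. Hence $j''\ge j+q$, and $B''$ has $d_j$-diameter less than
$\zeta/2$. Since $d^*(z'_j,\Gamma^*)\le1/n<\zeta/2$, the ball $B''$ misses
the hole of $B$. This proves the claim.

Now select a maximal disjoint subfamily of the remaining balls, proceeding
in order of increasing time. Each remaining ball meets a selected ball
$B_j(z,\delta)$ whose time is not larger than its own, and so it is
contained in $B_j(z,3\delta)$. By Lemma~\ref{l.balls}(b)--(d), the hole of
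$B_j(z,\delta)$ has $m_k$-measure at least
$K^{-2}K_{l-k}^{-1}\,m_k(B_j(z,3\delta))$. The holes of the selected balls
are disjoint and lie in $W_i\setminus W_{i+1}$. Summing over them finishes
the proof.
\end{proof}

The distortion $K_\ell$ need not be bounded, so one application of this
lemma does not give an exponential rate. We apply it instead to blocks
containing a fixed number of hyperbolic times.

\begin{proof}[Proof of Proposition~\ref{p.escape}]
Fix $N$, to be chosen below, and put $p=\lfloor n/(2N)\rfloor$. For large
$n$ we have $n\le3Np$. For $y\in Y_n'$ let $k_0=0$, and let $k_i$ be the
$iN$-th positive hyperbolic time of $y$, for $1\le i\le p$. There are at
most $\binom np\le(9N)^p$ possible sequences $(k_i)$. Fix one, let $Y$ be
the set of points having that sequence, and put
\[
\ell_i=k_{i+1}-k_i,\qquad
M_i=\sup_{y\in Y}m_{k_i}\big(Y\cap B_{k_i}(y,\delta)\big).
\]
Then $m_0(Y)\le CM_0$ and $M_p\le K$.

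Write $k=k_i$, $l=k_{i+1}$ and $Z=Y\cap B_k(y,\delta)$, where $y\in Y$. Let
$E$ be a maximal $\delta$-separated subset of $Z$ for $d_l$. The balls
$B_l(z,\delta)$, $z\in E$, cover $Z$, and the balls $B_l(z,\delta/2)$ are
disjoint. By Lemma~\ref{l.balls}(b),(c),
\[
m_k(Z)\le\sum_{z\in E}m_k\big(Y\cap B_l(z,\delta)\big)
\le KK_{\ell_i}M_{i+1}\sum_{z\in E}m_k\big(B_l(z,\delta/2)\big).
\]
So Lemma~\ref{l.block} gives
$M_i\le CK_{\ell_i}\exp(-cN/K_{\ell_i})\,M_{i+1}$.

Since $\sum\ell_i\le3Np$, at least half of the $\ell_i$ are at most $6N$.
Since $\omega(2^{-j})$ is non-increasing,
$L(\ell)\le(1+\ell/(6N))L(6N)$, and hence
$\prod_iK_{\ell_i}\le K_{6N}^{2p}$. Multiplying the inequalities and
summing over the sequences, we obtain
\[
m_0(Y_n')\le C\Big[CN\,K_{6N}^2\exp\big(-cN/K_{6N}\big)\Big]^p .
\]
By \eqref{star}, there are arbitrarily large $N$ with $K_{6N}\le\sqrt N$.
For a large such $N$ the bracket is less than $1/2$. Together with
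\eqref{e.bad}, this proves the proposition.
\end{proof}

\section{Full dimension versus transitive Anosov flows}\label{s.anosov}

We now prove Theorems~\ref{t.main} and~\ref{t.sectional}.

\subsection{Contraction near an unstable disk}

Stable vectors can grow in the scaled metric only near $\Sigma_-$, and a
large $u$-graph in $\Lambda$ cannot go there. By domination, this forces
uniform contraction along every orbit that starts near such a graph.

\begin{lemma}\label{l.contract}
There is $\beta_*\in(0,\beta/2]$ with the following property. Suppose that
a $u$-graph at $y$ of radius $\rho\le\beta_*$ lies in $\Lambda$. Then for
every $n\ge0$,
\[
r_n:=\rho\prod_{j<n}4b(y_j)\le\beta,
\]
and the $n$-th transform is a $u$-graph at $y_n\in U$ lying in $\Lambda$,
with radius at least $r_n$ and offset at most $2^{-n}r_n$. The symmetric
statement holds with the same $\beta_*$.
\end{lemma}

\begin{proof}
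Put $\beta_1=\beta/(4\sup b)$, and take
$\beta_*\le\beta_1\lambda(\beta_1)$. The statement is clear for $n=0$.
Assume that it holds up to $n$. If $r_{n+1}>\beta$, then $r_n>\beta_1$, so
$w_-(y_n)\ge\lambda(\beta_1)$ by Lemma~\ref{l.away}. But then \eqref{e.ab}
gives
\[
r_n\le\rho\,\frac{w_-(y)}{w_-(y_n)}\le\frac{\beta_*}{\lambda(\beta_1)}
\le\beta_1,
\]
a contradiction. So $r_{n+1}\le\beta$. The remaining assertions for $n+1$
follow from Lemma~\ref{l.graph}, since $4b\le a/2$, and from the choice of
$\beta$.
\end{proof}

For $\rho\le\beta_*$, let $G^u(\rho)$ be the interior in $M$ of the set of
points at which some $u$-graph of radius $\rho$ lies in $\Lambda$. Put
\[
G^u=\bigcup_{\rho\le\beta_*}G^u(\rho),\qquad
O^u=\{y\in\Lambda:\ X_{[t,t+T]}(y)\subset G^u\text{ for some }t\in\RR\}.
\]
Define $G^s(\rho)$, $G^s$ and $O^s$ symmetrically. The sets $O^u$ and $O^s$
are invariant and open in $\Lambda$. By (B),
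\begin{equation}\label{e.G}
y\in G^u(\rho)\quad\text{whenever }0<\rho\le\min(R^u(y)/2,\beta_*).
\end{equation}

If $R^u(y)>0$, then $R^u(X_ty)>0$ for all $t\ge T$. Indeed, the Poincar\'e
map between the two charts has derivative $\psi_t^*$ at the origin. This
derivative preserves the splitting and divides slopes by at least $10$, so
a small subdisk is mapped onto a set containing a $u$-disk. It follows that
$R^u=0$ on $\Lambda^*\setminus O^u$. Under \eqref{star},
Theorem~\ref{t.nodisk} and its symmetric version give
\begin{equation}\label{e.dim}
\bdim(\Lambda\setminus O^u)<d,\qquad\bdim(\Lambda\setminus O^s)<d .
\end{equation}

\begin{lemma}\label{l.transfer}
If $y\in G^u(\rho)\cap O^s\cap\Omega(X)$, then $R^s(y)\ge\rho$.
\end{lemma}

\begin{proof}
Since $y$ is non-wandering, there is a sequence of points $p\to y$ and of
integers $n\to\infty$ such that $p_n=f^n(p)$ converges to a point $y'$ of
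the orbit of $y$. Since $y\in O^s$, after adding a fixed integer to $n$ we
may assume that $y'\in G^s(\rho')$ for some $\rho'$. Eventually
$p\in G^u(\rho)$ and $p_n\in G^s(\rho')$.

Lemma~\ref{l.contract} at $p$ gives
$\prod_{j<i}2b(p_j)\le2^{-i}\beta/\rho$ for all $i$. By its symmetric
version, the $s$-graph at $p_n$ can be transformed $n$ times backwards. The
result is a $\frac12$-Lipschitz $s$-graph at $p$ lying in $\Lambda$. Its
offset is at most $2^{-n}\beta$, and its radius is
\[
\min\Big(\min_{0\le i<n}\frac{\beta}{\prod_{j<i}2b(p_j)},\
\frac{\rho'}{\prod_{j<n}2b(p_j)}\Big)
\ge\min\big(\rho,\,2^n\rho\rho'/\beta\big).
\]
In the limit we obtain an $s$-disk at $y$ of radius $\rho$ lying in
$\Lambda$.
\end{proof}

\subsection{Disks of both kinds}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Replacing $\Lambda$ by $\Lambda\cap\Omega(X)$, we assume that
$\Lambda\subset\Omega(X)$. If $O=O^u\cap O^s$ is empty, then
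$\bdim\Lambda<d$ by \eqref{e.dim}. Suppose that $O\neq\emptyset$. We show
that $O=M$.

\emph{Step 1: the two radii control each other on $O$.} By
Lemma~\ref{l.transfer}, \eqref{e.G} and their symmetric versions, both
$R^u$ and $R^s$ are positive on $O\cap(G^u\cup G^s)$. Any $y\in O$ has an
iterate $y_k\in G^u$, $k\in\mathbb Z$, so both radii are positive at $y_k$.
Positivity of $R^u$ passes to forward iterates, and positivity of $R^s$
passes to backward ones. So $y\in G^u\cup G^s$. Hence on all of $O$,
\begin{equation}\label{e.compare}
R^s\ge\min(R^u/2,\beta_*)>0,\qquad R^u\ge\min(R^s/2,\beta_*)>0 .
\end{equation}

\emph{Step 2: $O$ is compact.} Put $Z^u=w_+R^u$, $Z^s=w_-R^s$ and
$\rho_*=\beta\lambda(\beta_*)$. Let $y\in O$. If $R^u(y_1)=\beta$, then
$R^s(y_1)\ge\beta_*$ by \eqref{e.compare}, and Lemma~\ref{l.away} gives
$Z^u(y_1)\ge\rho_*$. Otherwise $R^u(y_1)\ge a(y)R^u(y)/2$ by
Lemma~\ref{l.graph}, and \eqref{e.ab} gives $Z^u(y_1)\ge5Z^u(y)$. Together
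with the symmetric argument, this shows that
\[
Z^u(y_1)\ge\min(\rho_*,5Z^u(y)),\qquad
Z^s(y_{-1})\ge\min(\rho_*,5Z^s(y)).
\]
By the second inequality, $R^s(y_{-n})\ge\rho_*$ for all large $n$. By
\eqref{e.compare} and Lemma~\ref{l.away}, $Z^u(y_{-n})$ is then bounded
away from zero. Iterating the first inequality from $y_{-n}$ and letting
$n\to\infty$, we get $Z^u(y)\ge\rho_*$. Symmetrically, $Z^s(y)\ge\rho_*$.

Thus $O$ stays away from $\Sigma$, and both radii are at least $\rho_*$ on
$O$. By the Arzel\`a--Ascoli theorem they are at least $\rho_*$ on the
closure of $O$, which is therefore contained in $O$.

\emph{Step 3: $O$ is open in $M$.} Let $y\in O$, and let $v\in\N_y$ be
small. Among the $z$ with $|z|\le\beta$ and $\Phi_y(z,0)\in\Lambda$, choose
one that minimizes $|z^u-v^u|+|z^s-v^s|$. Then $z$ is small, so
$\Phi_y(z,0)\in O$. By (B), a $u$-graph and an $s$-graph at $y$ pass
through $z$, both $\frac34$-Lipschitz, of radius $\rho_*/2$, and lying in
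$\Lambda$. If $z^u\ne v^u$, then the point of the $u$-graph above $v^u$
gives a sum of at most $\frac34|z^u-v^u|+|z^s-v^s|$, contrary to
minimality. So $z^u=v^u$, and likewise $z^s=v^s$. By invariance, $\Lambda$
contains a neighborhood of $y$, and hence so does $O$.

Since $M$ is connected, $O=\Lambda=M$. There are no singularities, and the
linear Poincar\'e flow is uniformly hyperbolic by Lemma~\ref{l.weights}.
Hence $X$ is Anosov \cite[Proposition 1.1]{Do}. As $\Omega(X)=M$, the
spectral decomposition theorem shows that it is transitive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.sectional}]
Reversing time if necessary, we may take $\Sigma_-=\emptyset$ and
$w_-\equiv1$. Then $b\le1/10$. By \eqref{e.dim} and Theorem~\ref{t.main},
it suffices to show that $O^s\subset\Omega(X)$.

By Lemma~\ref{l.away} and the Arzel\`a--Ascoli theorem, the set
\[
A=\{y\in\Lambda^*:\ R^s(X_ty)=\beta\text{ for all }t\in\RR\}
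\]
is compact. It is invariant and has no singularities, so it is hyperbolic.
It is contained in $G^s$.

Let $W$ be a compact set with $X_{[0,T]}(W)\subset G^s$. We apply the
symmetric version of Lemma~\ref{l.contract}, noting that each backward
transform multiplies the radius by at least $5$ until it reaches $\beta$.
For large $t$, every point of $X_{-t}(W)$ thus has a $\frac12$-Lipschitz
$s$-graph of radius $\beta$ lying in $\Lambda$, and the offsets tend to
zero uniformly. So the limit set of $X_{-t}(W)$ as $t\to\infty$ is
contained in $\{R^s=\beta\}$. Being invariant, it is contained in $A$.

Taking for $W$ a suitable point on the orbit of $y\in O^s$, we get
$\alpha(y)\subset A$. Taking for $W$ a neighborhood of $A$, we see that $A$
is a repelling set. The chain class of $y$ meets this repelling set, so it
is contained in it. By the shadowing lemma, $y$ is a limit of periodic
points, and $y\in\Omega(X)$.
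\end{proof}

\section{A Lorenz attractor with positive volume}\label{s.example}

We prove Theorem~\ref{t.sharp} by placing a Cantor set of positive length
in the contracting direction of a geometric Lorenz flow. The Cantor set is
that of Bowen \cite{Bo}, with gaps adapted to $\omega$. The idea of
inserting such a set in a Lorenz model appears in \cite{AAPP,FS}. Put
$J=[-1,1]$. Since \eqref{star} fails, there is $c_0>0$ with
$L(n)\ge c_0\log n$ for all large $n$.

\subsection{The Cantor set}

\begin{lemma}\label{l.cantor}
For every $\eps>0$ there are $C^{1,\omega}$ maps $h_\pm:J\to\RR$ with
$h_\pm(\pm\frac12)=\pm\frac12$ and with a common derivative $\theta$ such
that $0<\theta\le\frac12$ and $\int_J\theta<\eps$, and there is a compact
set $K\subset J$ of positive length with $K=h_-(K)\cup h_+(K)$.
\end{lemma}

\begin{proof}
For $n\ge1$ put
\[
e_n=\min\big(\tfrac14,\ \tfrac4{c_0}\omega(4^{-n})\big),\qquad
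\gamma_1=1,\qquad\gamma_{n+1}=(1-e_n)\gamma_n .
\]
Since $\sum_{j=1}^n\omega(4^{-j})\ge\frac12L(n)-\omega(1)$, we have
$\gamma_n=O(n^{-2})$. Also $\gamma_n\ge2^{-n}$, so
\begin{equation}\label{e.gap}
e_n\le C\omega(2^{-n}\gamma_n).
\end{equation}
Let $\gamma_0$ be large. Start with an interval of length
$1+\sum_{n\ge0}\gamma_n$. At step $n\ge0$, remove a central gap of length
$2^{-n}\gamma_n$ from each of the $2^n$ remaining intervals. This leaves a
Cantor set $K$ of length $1$.

Put $\theta=\frac12$ on $K$. On a gap $(p,p+\ell)$ of step $n\ge1$, put
\[
\theta(p+\ell t)=\tfrac12\big(1-6e_nt(1-t)\big),\qquad0<t<1 .
\]
On the gap of step $0$, let $\theta$ be Lipschitz, with values in
$(0,\frac12]$, equal to $\frac12$ at the ends, and with integral
$\gamma_1/2$. Then the integral of $\theta$ over each gap is the length of
a gap of the next step. So the primitives $h_-$ and $h_+$ of $\theta$ that
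fix the left and the right endpoint, respectively, map $K$ onto its two
halves.

For $y,y'$ in the closure of a gap of length $\ell$, \eqref{e.gap} and
concavity give
\[
|\theta(y)-\theta(y')|\le C\omega(\ell)\,|y-y'|/\ell\le C\omega(|y-y'|).
\]
For other pairs, compare both values with $\frac12$ at the nearest points
of $K$ between $y$ and $y'$. So $h_\pm$ are $C^{1,\omega}$.

Rescale the interval to $[-\frac12,\frac12]$. The integral of $\theta$ over
it tends to $0$ as $\gamma_0\to\infty$. Finally, extend $\theta$ to $J$ by
Lipschitz functions with values in $(0,\frac12]$ and small integral.
\end{proof}

\subsection{The flow}

\begin{proof}[Proof of Theorem~\ref{t.sharp}]
We start from a smooth geometric Lorenz flow $X^0$, built in a chart of the
manifold as in \cite{GW} or \cite[Chapter 3]{AP}. It is linear near its
singularity, with eigenvalues
$\lambda_2<\lambda_3<0<-\lambda_3<\lambda_1$. Its trapping region contains
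a cross-section $S=J\times J$ and carries an invariant one-dimensional
foliation. This foliation is vertical on $S$ and tangent to the
$\lambda_2$-direction at the singularity. The two returning tubes can be
chosen so that the return map is
\[
F_0(x,y)=\big(\phi(x),\ \tfrac12\operatorname{sgn}x+k(x)\,y\big),\qquad
x\neq0,
\]
where
\begin{itemize}
\item $\phi$ is odd, $\inf\phi'>\sqrt2$, $\phi(0^+)=-0.98$,
$\phi(1)=0.98$, and $\phi(x)=2x-1$ on $[0.1,0.9]$;
\item $0<k\le\frac14$, and $k(x)=\frac14$ for $|x|\ge0.1$.
\end{itemize}
Near $x=0$, the functions $\phi$ and $k$ follow the power laws imposed by
the linear part.

The four intervals
\[
I_1=[-\tfrac12,-\tfrac14],\quad I_2=[\tfrac14,\tfrac38],\quad
I_3=[\tfrac18,\tfrac3{16}],\quad I_4=[-\tfrac34,-\tfrac58]
\]
are disjoint, and
\[
\phi(I_1)\supset I_2\cup I_3,\qquad\phi(I_2)=I_1,\qquad
\phi(I_3)=I_4,\qquad\phi(I_4)=I_1 .
\]
We factor $h_+$ and $h_-$ along these two cycles. Apply
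Lemma~\ref{l.cantor} with $\eps$ small. Let $q_1,q_2$ be the primitives of
$\theta^{1/3}$ and $\theta^{2/3}$ on $J$ with $q_1(0)=-\frac12$ and
$q_2(0)=\frac12$. By H\"older's inequality their images are short. Put
\[
g_1=q_1,\qquad g_2=h_+\circ q_1^{-1},\qquad
g_3=q_2\circ q_1^{-1},\qquad g_4=h_-\circ q_2^{-1}.
\]
Then $g_2\circ g_1=h_+$ and $g_4\circ g_3\circ g_1=h_-$. Each $g_i$ is
$C^{1,\omega}$, with derivative in $(0,2^{-1/3}]$. Let $J_i$ be the one of
the intervals $(-1,0)$, $(0,1)$ that contains $I_i$. The image of $g_i$ is
a short interval near the midpoint of $J_i$. So $g_i$ extends to a
$C^{1,\omega}$ embedding $J\to J_i$ with the same bounds on the derivative.

Choose a $C^{1,\omega}$ diffeomorphism $\Theta_i$ of $J_i$, equal to the
identity near the ends, with $\Theta_i(\pm\frac12+\frac y4)=g_i(y)$ for
$y\in J$, where $\pm\frac12$ is the midpoint of $J_i$. Let $\chi_i$ be a
smooth cutoff function, equal to $1$ on $\phi(I_i)$ and supported in a
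small neighborhood of it. The rectangles
$\operatorname{supp}\chi_i\times J_i$ are disjoint. Define a diffeomorphism
$\Theta$ of $S$ by
\[
\Theta(x,y)=\big(x,\ (1-\chi_i(x))\,y+\chi_i(x)\,\Theta_i(y)\big)
\]
on these rectangles, and as the identity elsewhere. Then
$F=\Theta\circ F_0$ has the form $F(x,y)=(\phi(x),g(x,y))$, where
\[
0<\partial_yg\le2^{-1/3},\qquad g(x,\cdot)=g_i\ \text{ for }x\in I_i .
\]

To realize $F$, take a flow box $S\times[0,\tau]$ in which
$X^0=\partial_t$. Put $\Theta^t=(1-\chi(t))\,\mathrm{id}+\chi(t)\Theta$,
where $\chi$ is smooth, increases from $0$ to $1$, and is constant near the
ends. In the box, replace $X^0$ by
\[
X=\partial_t+(\partial_t\Theta^t)\circ(\Theta^t)^{-1}.
\]
This vector field is $C^{1,\omega}$. It has the same trapping region and
invariant foliation as $X^0$, and its return map to $S\times\{\tau\}$ is
$F$. Let $\Lambda$ be its maximal invariant set in the trapping region,
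which is a proper attracting set.

\emph{Singular-hyperbolicity.} Let $E$ be the tangent bundle of the
foliation. At the singularity the exponent on $E$ is $\lambda_2$, and the
exponents on $TM/E$ are $\lambda_3$ and $\lambda_1$. For any other ergodic
measure, typical orbits cross $S$ with positive frequency. So the exponent
on $E$ is negative, while on $TM/E$ one exponent is zero and the other is
positive. By the criterion stated before Lemma~\ref{l.weights}, $E$ and
$\operatorname{Hom}(TM/E,E)$ are uniformly contracted over $\Lambda$, and
area on $TM/E$ is uniformly expanded. The contraction principle then gives
a continuous invariant complement of $E$. So $\Lambda$ is
singular-hyperbolic.

\emph{Transitivity.} Since $\inf\phi'>\sqrt2$, the map $\phi$ has a dense
forward orbit in $[-0.98,0.98]$ \cite{Wi}. Take an $F$-orbit above it, and
let $p$ be a point with an infinite backward $F$-orbit. For every $n$, our
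orbit comes arbitrarily close to the vertical line through $F^{-n}(p)$, and
$n$ steps later it is within $C2^{-n/3}$ of $p$. The flow orbit also
accumulates on the singularity and on both unstable separatrices. Every
other orbit in $\Lambda$ crosses $S$ infinitely often in the past. So the
chosen flow orbit has $\Lambda$ as its $\omega$-limit set. We may start it
in $\Lambda$, because $\phi$ maps $(-0.98,0.98)\setminus\{0\}$ onto
$(-0.98,0.98)$, and so every vertical line over this interval meets
$\Lambda$.

\emph{Volume.} Since $K=h_+(K)\cup h_-(K)$, the two cycles give
\[
I_1\times K\subset F^2(I_1\times K)\cup F^3(I_1\times K).
\]
So every point of $I_1\times K$ has an infinite backward orbit and lies in
$\Lambda$. This subset of the cross-section has positive area. Flowing it
for a short time gives $m(\Lambda)>0$.
\end{proof}

\subsection{Wandering points in a chain class}\label{s.chain}

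We end by showing that Theorem~\ref{t.sectional} does not extend to sets
with singularities of both signs. Take the smooth Lorenz model with
$\phi(0^\mp)=\phi(\pm1)=\pm1$, and let $B$ be the closure of the forward
orbit of $S$. The set $A=\bigcap_{t>0}X_t(B)$ is transitive and
singular-hyperbolic as above, but now the periodic orbit over $x=1$ has an
unstable branch outside $B$. Choose a small closed disk $\Delta$ in the
interior of $S$, away from the closure of the image of the return map.

Let $B',A',\Delta'$ be disjoint copies of these sets, carrying the reversed
vector field. Join small neighborhoods of $B$ and $B'$ by two disjoint flow
tubes. The first carries $\Delta'$ onto $\Delta$, sending vertical lines to
horizontal ones. The second joins one orbit of the outer unstable branch of
$A$ to the corresponding stable branch of $A'$. Extend the vector field
smoothly to the manifold.

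The compact set $\Lambda=A\cup A'\cup X_\RR(\Delta)$ has non-empty
interior. It lies in one chain class, because there are connecting orbits
in both directions between $A$ and $A'$. Along $X_\RR(\Delta)$, let $\N^s$
and $\N^u$ be generated by the vertical directions of $\Delta$ and
$\Delta'$, respectively. Under the forward flow from $\Delta$, domination
on $B$ keeps the plane $\N^u\oplus\RR X$ uniformly transverse to the
contracted foliation. So (M1) and (M2) hold on forward half-orbits, as they
do for a sectional-hyperbolic set. By symmetry they hold on backward
half-orbits from $\Delta'$, and hence on whole orbits with a larger
constant. Orbits from $S$ that converge to the singularity do so along the
weak stable direction, so (M3) holds too. Thus $\Lambda$ is a proper
multi-singular hyperbolic set of a smooth flow which consists of chain
recurrent points and has positive volume.

\end{document}
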